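\documentclass[11pt,reqno]{amsart}

\usepackage[hscale=0.7,vscale=0.75,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\spz}{\rightsquigarrow}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ecodim}{ecodim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
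\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}

\title{Varieties whose families of jets are of arc type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the varieties on which, through every closed subset, all families of jets of high order come from families of arcs. They are exactly the locally complete intersection varieties with rational singularities. On such a variety, families of arcs and families of jets are in one-to-one correspondence from an explicit order on, given in terms of the log canonical threshold of the Jacobian ideal. The bound is attained in every dimension at least two. For rational singularities of maximal embedding codimension, which include the isolated higher compound Du Val singularities of de Fernex and Wang, families of jets of all orders are of arc type. We show that this last property fails for rational hypersurface singularities in general.
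\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a closed subset of a variety $X$. The arcs on $X$ that stem from $\Sigma$ form a set $X_\infty^\Sigma$ with finitely many irreducible components. Those that are not contained in the arc space of the singular locus will be called the \emph{families of arcs} through $\Sigma$. For $\Sigma=\Sing X$ they are the families introduced by Nash \cite{Nas95}. The \emph{families of $m$-jets} through $\Sigma$ are the irreducible components of the set $X_m^\Sigma$ of $m$-jets stemming from $\Sigma$. They are defined by finitely many equations, so one would like to know when, and from which order on, they compute the families of arcs.

The two notions were compared by de Fernex and Wang \cite{dFW24}. Let $\Psi_m^\Sigma$ be the multivalued function assigning to a family of arcs the families of $m$-jets that contain its image. The families in the image of $\Psi_m^\Sigma$ are said to be \emph{of arc type}. It is proved in \cite[Theorem~4]{dFW24} that $\Psi_m^\Sigma$ is single-valued and injective for $m\gg1$, and in \cite[Theorem~34]{dFW24} that it is also surjective for $m\gg 1$ when $\Sigma$ is an isolated higher compound Du Val singularity. This extends a result of Mourtada on Du Val singularities \cite{Mou14}, and supports a positive answer to his question whether the two numbers of families through the singular locus eventually agree on every locally complete intersection variety with rational singularities \cite[Question~4.5]{Mou14}. Later work treats rational double points in all characteristics \cite{dFW25} and applies the correspondence to count families of arcs on certain threefolds \cite{FLZ26}.

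Our first result gives a necessary and sufficient condition, with no assumption on the variety.

\begin{introtheorem}[Theorem~\ref{t:char}]
\label{t:A}
For a variety $X$, the following are equivalent:
\begin{enumerate}
\item $X$ is a locally complete intersection with rational singularities.
\item There is an $m_0$ such that $\Psi_m^\Sigma$ is a bijection for all $m\ge m_0$ and all closed sets $\Sigma\subset X$.
\item For every closed set $\Sigma\subset X$, the function $\Psi_m^\Sigma$ is surjective for infinitely many $m$.
\end{enumerate}
If $X$ is a locally complete intersection, or if $\dim X\le2$, then it suffices to check \textup{(3)} for $\Sigma=\Sing X$.
\end{introtheorem}

Thus Mourtada's question has a positive answer, and once arbitrary closed sets are allowed, both of its hypotheses are necessary. The theorem should be compared with Musta\c t\u a's theorem that a locally complete intersection variety has rational singularities if and only if its jet schemes are irreducible \cite{Mus01}. Irreducibility of the jet schemes is the case $\Sigma=X$, and it does not force $X$ to be a locally complete intersection (Example~\ref{e:det}).

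The second result makes the range of the correspondence explicit.

\begin{introtheorem}[Theorem~\ref{t:range}]
\label{t:B}
Let $X$ be a locally complete intersection variety with rational singularities, and let $\lambda=\min\{1,\lct(X,\Jac_X)\}$. Let $\Sigma\subset X$ be a nonempty closed set, and let $b\le\dim X$ be the largest codimension in $X_1$ of a family of $1$-jets through $\Sigma$. Then $\Psi_m^\Sigma$ is single-valued and bijective whenever
\[
m+1\ge 2b/\lambda.
\]
\end{introtheorem}

For a Du Val singularity with Coxeter number $h$, this covers all $m\ge h-1$. In every dimension at least two there are isolated hypersurface singularities for which the conclusion fails at the largest order not covered by the theorem (Example~\ref{e:sharp}).

Below this range there may be fewer families of jets than families of arcs, but one can still ask whether all of them are of arc type. This is proved in \cite{dFW24} for higher Du Val singularities. We extend it to a class containing all isolated higher compound Du Val singularities, and show that some hypothesis is needed.

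\begin{introtheorem}[Theorem~\ref{t:low} and Example~\ref{e:low}]
\label{t:C}
Let $p$ be a closed point of a locally complete intersection variety $X$ with rational singularities. If $X$ has maximal embedding codimension at $p$, then the families of jets of all orders through $p$ are of arc type. On the other hand, there is an isolated rational hypersurface singularity with a family of $4$-jets that is not of arc type.
\end{introtheorem}

The main step in the proof of Theorem~\ref{t:B} is an inequality between log discrepancies (Proposition~\ref{p:wedge}). The use of one-parameter families of arcs, or wedges, to study adjacencies goes back to Lejeune-Jalabert \cite{LJ80}, and numerical inequalities extracted from wedges are the basis of \cite{FdBPP12,dFD16}. Our wedges satisfy the equations of $X$ only up to order $m$. They exist for elementary reasons, so we do not need the curve selection lemma in the arc space, and controlling their error term produces the bound on $m$. For the necessity of the complete intersection condition in Theorem~\ref{t:A}, we use a variety linked to $X$ to construct a specialization of arcs that has no counterpart among families of jets.

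The ground field $k$ is algebraically closed of characteristic zero. Varieties are irreducible and have positive dimension.

\section{Arcs, jets, and log discrepancies}

We follow the notation of \cite{dFW24} and refer to \cite{EM09} for the foundations. Arcs and jets are scheme-theoretic points of $X_\infty$ and $X_m$. The truncation maps are $\psi_n\colon X_\infty\to X_n$ and $\pi_{m,n}\colon X_m\to X_n$, and $\alpha_n$ denotes the image in $X_n$ of an arc or jet $\alpha$. We write $\gamma\spz\alpha$ if $\gamma$ specializes to $\alpha$. For arcs, this holds if and only if $\gamma_n\spz\alpha_n$ for all $n$. A point of a set is \emph{maximal} if no other point of the set specializes to it.

In Lemmas~\ref{l:fiber} and~\ref{l:lift} we allow, besides varieties of dimension $d$, the following kind of scheme:
\begin{equation}
\label{eq:ci}
\text{$X$ is an open subscheme of $\{f_1=\dots=f_c=0\}\subset\A^{d+c}$.}
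\end{equation}
In either case $\Jac_X$ is the $d$-th Fitting ideal of $\Omega_X$. We set $e(\alpha):=\ord_\alpha(\Jac_X)$, and call an arc $\alpha$ \emph{non-degenerate} if $e(\alpha)<\infty$. For an irreducible closed set $V\subset X_m$ with generic point $\beta$, we write
\[
\codim V=\codim\beta:=(m+1)d-\dim V.
\]
This number can be negative. It is the usual codimension if $X$ is a variety and $X_m$ is irreducible.

The first lemma is standard (cf.\ \cite[Section~4]{EM09}).

\begin{lemma}
\label{l:fiber}
Let $\alpha$ be a non-degenerate arc and $e=e(\alpha)$.
\begin{enumerate}
\item If $n\le m\le 2n+1$, then the geometric fiber of $\pi_{m,n}$ over $\alpha_n$ is an affine space. If moreover $m\ge n+e$, then its dimension is $(m-n)d+e$.
\item If $X$ is as in \eqref{eq:ci} and $n\ge e$, then this fiber is an affine space of dimension $(m-n)d+e$ for all $m\ge n+e$, and $\psi_n^{-1}(\alpha_n)$ is irreducible.
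\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ be a system of local equations of $X$ in $\A^{d+c}$, and let $K$ be an algebraically closed field over which $\alpha$ is defined. The fiber consists of the jets $\alpha+t^{n+1}u$ such that
\[
Df(\alpha)u+t^{n+1}Q(u)\equiv0 \pmod{t^{m-n}},
\]
where $Q$ is polynomial in $u$ with coefficients in $K[[t]]$. After linear changes over $K[[t]]$, the matrix $Df(\alpha)$ is diagonal with nonzero entries $t^{e_1},\dots,t^{e_c}$, where $\sum e_i=e$. In (1) the term involving $Q$ drops out, and the assertion follows. In (2), replacing $u_i$ by $u_i'=u_i+t^{n+1-e_i}Q_i(u)$ for $i\le c$ is an invertible substitution, since $n+1>e_i$. The equations become $t^{e_i}u_i'\equiv0$, and this also applies to $m=\infty$.
\end{proof}

Let $X$ be a variety. We use two facts due to Denef and Loeser \cite{DL99}, in the form given in \cite[Proposition~4.1]{EM09}. Let $n\ge e$, and consider an $n$-jet with order $e$ along $\Jac_X$. First, if it lifts to $X_{n+e}$, then it lifts to $X_\infty$. Second, in that case the $(n+1)$-jets of arcs lying over it form an affine space of dimension $d$.

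For a non-degenerate arc $\alpha$, the sequence $\codim\alpha_n$ is therefore eventually non-decreasing. We define
\[
a(\alpha):=\lim_{n\to\infty}\codim\alpha_n-e(\alpha),
\]
and say that $\alpha$ is \emph{stable} if $a(\alpha)<\infty$. By the second fact, the stable arcs are the generic points of the non-degenerate irreducible constructible sets. We denote by $\Gamma^\Sigma$ the set of generic points of the families of arcs through $\Sigma$. It is a finite set of stable arcs \cite[Section~3]{dFEI08}.

For a divisorial valuation $v=q\ord_E$, let
\[
a(v):=q\big(\widehat a_E(X)-\ord_E(\Jac_X)\big),
\]
where $\widehat a_E(X)$ is the Mather log discrepancy. This is the Mather--Jacobian log discrepancy of $v$. If $X$ is a normal locally complete intersection, then $a(v)=q\,a_E(X)$, where $a_E(X)$ is the usual log discrepancy \cite[Corollary~3.5]{dFD14}. Let $\alpha_v$ be the generic point of the maximal divisorial set $C_X(v)$.

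By \cite[Sections~2 and~3]{dFEI08}, if $\alpha$ is stable and $\alpha(0)$ is not the generic point of $X$, then $v=\ord_\alpha$ is a divisorial valuation and $\alpha_v\spz\alpha$. Furthermore, every divisorial valuation $v$ satisfies $\ord_{\alpha_v}=v$ and $a(\alpha_v)=a(v)$ \cite[Theorem~3.8]{dFEI08}. Hence, for $v=\ord_\alpha$,
\begin{equation}
\label{eq:a}
a(\alpha)\ge a(v),\quad\text{with equality if and only if }\alpha=\alpha_v.
\end{equation}

The next lemma is a variant of the dimension count behind inversion of adjunction \cite{EM04}, \cite[Lemma~8.4]{EM09}.

\begin{lemma}
\label{l:lift}
Let $X$ be locally as in \eqref{eq:ci}. Let $\alpha$ be a non-degenerate arc, and $V\subset X_m$ an irreducible closed set containing $\alpha_m$. Then there is an arc $\gamma\spz\alpha$ such that $\gamma_m\in V$ and
\[
\codim\gamma_n-e(\gamma)\le\codim V\quad\text{for all }n\ge e(\alpha).
\]
\end{lemma}

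\begin{proof}
We may assume \eqref{eq:ci}. Let $V_m=V$, and for $j\ge m$ let $V_{j+1}$ be an irreducible component of $\pi_{j+1,j}^{-1}(V_j)$ containing $\alpha_{j+1}$. This inverse image is defined by $c$ equations in $V_j\times\A^{d+c}$, hence
\begin{equation}
\label{eq:krull}
\codim V_{j+1}\le\codim V_j.
\end{equation}
For fixed $n$, the closures of the images of the $V_j$ in $X_n$ form a decreasing sequence of irreducible sets containing $\alpha_n$. Let $\gamma_n$ be the generic point of its eventual value. The points $\gamma_n$ are compatible under truncation, and define an arc $\gamma\spz\alpha$ with $\gamma_m\in V$. Note that $e(\gamma)\le e(\alpha)$. For $n\ge e(\alpha)$ and $j\gg n$, the generic point of $V_j$ lies over $\gamma_n$, so Lemma~\ref{l:fiber}(2) gives
\[
\codim\gamma_n-e(\gamma)\le\codim V_j\le\codim V.\qedhere
\]
\end{proof}

For a nonempty closed set $\Sigma\subset X$, let $b(\Sigma)$ be the maximum of $\codim D$ over the irreducible components $D$ of $X_1^\Sigma$.

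\begin{corollary}
\label{c:lift}
Let $X$ be a locally complete intersection variety, and $D$ an irreducible component of $X_m^\Sigma$.
\begin{enumerate}
\item If $m\ge1$, then $\codim D\le b(\Sigma)\le d$.
\item There is a stable arc $\alpha$ with $\alpha_m\in D$ and $a(\alpha)\le\codim D$.
\item If $\alpha\in\Gamma^\Sigma$ and $\alpha_m\in D$, then $a(\alpha)\le\codim D$.
\end{enumerate}
\end{corollary}

\begin{proof}
Every component of $X_{j+1}^\Sigma$ is a component of the inverse image of a component of $X_j^\Sigma$, so (1) follows as in \eqref{eq:krull}. Part (3) is immediate from Lemma~\ref{l:lift}. For (2), note that $D$ is closed and invariant under rescaling of $t$, hence contains the constant jet at some closed point $p$. A curve through $p$ meeting the smooth locus gives a non-degenerate arc $\gamma(t)$ stemming from $p$. Now apply Lemma~\ref{l:lift} to $D$ and $\gamma(t^{m+1})$.
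\end{proof}

\section{General projections of complete intersections}

In this section and the next, $X$ is a $d$-dimensional variety as in \eqref{eq:ci} with rational singularities. As it is Gorenstein, its singularities are canonical. In particular $\lct(X,\Jac_X)=\inf_v a(v)/v(\Jac_X)$ is positive, and it is infinite if $X$ is smooth. We fix a rational number
\[
0<\lambda\le\min\{1,\lct(X,\Jac_X)\}.
\]
Given linear coordinates $(x,y)=(x_1,\dots,x_d,y_1,\dots,y_c)$ on $\A^{d+c}$, we set $J=\partial f/\partial y$ and $\Delta=\det J$, and denote by $J^*$ the adjugate of $J$. The divisor $R=\{\Delta=0\}$ on $X$ is the ramification divisor of the projection $x\colon X\to\A^d$.

\begin{lemma}
\label{l:coord}
For general coordinates the pair $(X,\lambda R)$ is log canonical, that is, $a(v)\ge\lambda\,v(\Delta)$ for all divisorial valuations $v$. Given finitely many non-degenerate arcs $\alpha$, we may also assume that $\ord_\alpha(\Delta)=e(\alpha)$ for each of them.
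\end{lemma}

\begin{proof}
We have $\Delta=\det(Df\cdot B)$ for a general matrix $B\in\Mat_{(d+c)\times c}$, and the second assertion follows from the Cauchy--Binet formula.

Let $g\colon Y\to X$ be a log resolution of $\Jac_X$. Write $\Jac_X\cdot\cO_Y=\cO_Y(-N)$, and let $E$ be the reduced simple normal crossing divisor supported on $N$ and the exceptional locus. Then $g^*R=N+H_B$ with $H_B$ effective. Locally on $Y$, a maximal minor $\det U$ of $Df$ generates $\cO_Y(-N)$. By Cramer's rule $Q=U^{-1}Df$ is regular and has rank $c$ everywhere, and $H_B$ is defined by $\det(QB)$. The map
\[
Y\times\Mat_{(d+c)\times c}\to Y\times\Mat_{c\times c},\qquad(z,B)\mapsto(z,Q(z)B),
\]
is smooth, and the pairs $(Y,E)$ and $(\Mat_{c\times c},\{\det=0\})$ are log canonical. Pulling back their product and restricting to a general $B$, we see that $(Y,E+H_B)$ is log canonical. The lemma follows, since $\lambda N-K_{Y/X}+\lambda H_B\le E+H_B$.
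\end{proof}

We fix such coordinates. We will use Newton's method in the following standard form.

\begin{lemma}
\label{l:newton}
Let $\Lambda$ be a $k$-algebra that is complete with respect to an ideal $I$. If $w=(x,y)\in\Lambda^{d+c}$ satisfies $f(w)\equiv0\bmod\Delta(w)^2I$, then there is $y^*\equiv y\bmod\Delta(w)I$ such that $f(x,y^*)=0$.
\end{lemma}

\begin{proof}
For $y^*=y+\Delta(w)J^*(w)u$ we have $f(x,y^*)=\Delta(w)^2(h+u+Q(u))$, where $h\equiv0\bmod I$ and $Q$ has no terms of degree less than two. Solve $u=-h-Q(u)$ by iteration.
\end{proof}

For $\delta\ge0$ and $2\delta\le m\le\infty$, let $U_m^\delta\subset X_m$ be the locally closed set where $\Delta$ has order exactly $\delta$, with its reduced structure. Its description is a computation of the kind used in \cite{DL99,Dri02}.

\begin{lemma}
\label{l:model}
There are a reduced scheme $S^\delta$ of finite type over $X$ and morphisms $\sigma_m\colon U_m^\delta\to S^\delta$ over $X$, compatible with truncation, with the following properties.
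\begin{enumerate}
\item The map $\sigma_\infty$ and the coefficients of $x(t)$ of order $>2\delta$ identify $U_\infty^\delta$ with $S^\delta\times\A^\infty$.
\item For finite $m$, the map $\sigma_m$ and the coefficients of $x(t)$ of order $>2\delta$ make $U_m^\delta$ a vector bundle of rank $\delta$ over $S^\delta\times\A^{d(m-2\delta)}$. In particular, for $\zeta\in S^\delta$ the generic point of $\sigma_m^{-1}(\zeta)$ has codimension
\[
\kappa(\zeta):=(2\delta+1)d-\delta-\dim\overline{\{\zeta\}}.
\]
\item Every $\alpha\in\sigma_\infty^{-1}(\zeta)$ satisfies $a(\alpha)\ge\kappa(\zeta)$, with equality if and only if $\alpha$ is the generic point of this fiber.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S^\delta$ parametrize the pairs $(\bar x,\bar y)$ of vectors of polynomials in $t$, of degrees at most $2\delta$ and $\delta$ respectively, such that $(\bar x(0),\bar y(0))\in X$,
\[
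\ord_t\Delta(\bar x,\bar y)=\delta,\quad\text{and}\quad (J^*f)(\bar x,\bar y)\equiv0\pmod{t^{2\delta+1}}.
\]
Let $\sigma_m$ be given by truncating $x$ and $y$. For $x\equiv\bar x\bmod t^{2\delta+1}$ and $y=\bar y+t^{\delta+1}u$, Taylor's formula reads
\begin{equation}
\label{eq:taylor}
J^*(x,\bar y)f(x,y)=(J^*f)(x,\bar y)+t^{\delta+1}\Delta(x,\bar y)u+t^{2\delta+2}Q(u).
\end{equation}
This shows that $\sigma_m$ takes values in $S^\delta$. Conversely, over $S^\delta$ the right hand side has the form $t^{\delta+1}\Delta(x,\bar y)\big(h+u+tQ'(u)\big)$. It vanishes for a unique $u=u^*$, whose coefficients are regular functions of $(\bar x,\bar y)$ and the remaining coefficients of $x$. Since $\Delta(x,\bar y)$ is $t^\delta$ times a unit, $y^*=\bar y+t^{\delta+1}u^*$ satisfies $f(x,y^*)=0$. This proves (1).

For finite $m$, represent $x$ by polynomials of degree at most $m$, and write $y=y^*+z$. The right hand side of \eqref{eq:taylor} has order $\delta+\ord_tz$. Thus $f(x,y)\equiv0\bmod t^{m+1}$ implies $\ord_tz\ge m+1-\delta$, and so does $J(x,y^*)z\equiv0\bmod t^{m+1}$. As $2(m+1-\delta)\ge m+1$, these two congruences are equivalent, and they force $\ord_tz\ge\delta+1$. The kernel of $J(x,y^*)$ modulo $t^{m+1}$ has constant dimension $\delta$, which gives (2).

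For (3), let $\alpha$ be the generic point of $\sigma_\infty^{-1}(\zeta)$, let $n\ge2\delta$, and put $m=n+\delta$. We just saw that every jet in $\sigma_m^{-1}(\zeta)$ agrees to order $n$ with an arc in $\sigma_\infty^{-1}(\zeta)$. So the generic point $\beta$ of $\sigma_m^{-1}(\zeta)$ maps to $\alpha_n$. It is the generic point of $\pi_{m,n}^{-1}(\alpha_n)$, because this fiber lies in $\sigma_m^{-1}(\zeta)$. As $e(\alpha)\le\delta$, Lemma~\ref{l:fiber} gives
\[
\kappa(\zeta)=\codim\beta=\codim\alpha_n-e(\alpha),
\]
hence $a(\alpha)=\kappa(\zeta)$. Any other arc in $\sigma_\infty^{-1}(\zeta)$ is a proper specialization of $\alpha$ with the same $\delta$-jet, and thus the same order along $\Jac_X$. So it has a larger value of $a$.
\end{proof}

Let $S_\Sigma^\delta\subset S^\delta$ be the inverse image of a closed set $\Sigma\subset X$. By the lemma, for $2\delta\le m\le\infty$ the maximal points of $U_m^\delta\cap X_m^\Sigma$ are the generic points of the fibers of $\sigma_m$ over the maximal points of $S_\Sigma^\delta$.

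\section{Approximate wedges}

We will measure log discrepancies by evaluating the generator
\[
\omega=\frac{dx_1\wedge\dots\wedge dx_d}{\Delta}
\]
of $\omega_X$ on derivations. Let $F\supset k$ be a field with a real valuation $\nu$ that is trivial on $k$, and let $\cO_F$ be the valuation ring. We say that a $k$-derivation $\theta$ of $F$ is \emph{logarithmic} if $\nu(\theta g)\ge\nu(g)$ for all $g\in F$.

\begin{lemma}
\label{l:der}
Let $p=(x,y)\in X(\cO_F)$ be a point with $\Delta(p)\ne0$, let $\theta_1,\dots,\theta_d$ be logarithmic derivations, and let $P=\det(\theta_ix_j)$.
\begin{enumerate}
\item We have $\nu(P)\ge(1+\lambda)\,\nu(\Delta(p))$.
\item If $p$ is dominant and $\nu$ restricts to a divisorial valuation $v$ on $X$, then $\nu(P)\ge a(v)+v(\Delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a log resolution of $(X,R)$ that is an isomorphism over the smooth variety $X\setminus R$. The point $p$ lifts to it. Near the image of the closed point there are \'etale coordinates $z_1,\dots,z_d$ in which, up to units,
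\[
\Delta=\prod_{i\le l}z_i^{r_i},\qquad
\omega=\prod_{i\le l}z_i^{a_i}\cdot\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_l}{z_l}\wedge dz_{l+1}\wedge\dots\wedge dz_d,
\]
with $r_i>0$. We have $a_i\ge\lambda r_i$ by Lemma~\ref{l:coord}. The value of $\omega$ on $\theta_1,\dots,\theta_d$ is $P/\Delta(p)$, and (1) follows. For (2), write $v=q\ord_E$ and make the same computation at the generic point of $E$, with $l=1$, $E=\{z_1=0\}$ and $a_1=a_E(X)$.
\end{proof}

\begin{proposition}
\label{p:wedge}
Let $K\supset k$ be a field and $w=(x,y)\in K[[s,t]]^{d+c}$. Assume that $\alpha=w(0,t)$ is an arc on $X$ defining a divisorial valuation $v$, and that
\[
f(w)\equiv0\pmod{t^{m+1}},\qquad\lambda(m+1)\ge2a(v).
\]
Let $\gamma$ be an arc on $X$ with coefficients in $K((s))$ that has the same $x$-component as $w$ and defines a divisorial valuation $v'$. If
\[
v'(\Delta)=\ord_t\Delta(w)<v(\Delta),
\]
then $a(v')<a(v)$.
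\end{proposition}

\begin{proof}
Set $a=a(v)$ and $\delta=v(\Delta)$, and suppose that $a(v')\ge a$. The hypotheses are preserved if we enlarge $K$, rescale $t$ by an element of $K^*$, or replace $s$ by a root of $s$. Since $f(\alpha)=0$, we have
\begin{equation}
\label{eq:error}
f(w)\equiv0\pmod{st^{m+1}}.
\end{equation}

\emph{Step 1: choice of derivations.} Write $v=q\ord_E$, and take \'etale coordinates $z_1,\dots,z_d$ at the generic point of $E$, with $E=\{z_1=0\}$. Along $\alpha$ we have $z_1=u_1t^q+\cdots$ and $z_i=u_i+\cdots$ for $i\ge2$, where $u_1\ne0$ and $u_2,\dots,u_d$ are algebraically independent over $k$. After rescaling $t$ by a new indeterminate, all of $u_1,\dots,u_d$ are algebraically independent. We may also assume that $K$ is algebraically closed. Choose $k$-derivations $\partial_1,\dots,\partial_d$ of $K$ dual to $u_1,\dots,u_d$, and let them act on power series coefficientwise. The local expression of $\omega$ used in Lemma~\ref{l:der}(2) gives
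\[
\ord_t\det\big(\partial_ix_j(0,t)\big)=a+\delta.
\]

By Weierstrass preparation and Puiseux's theorem, after taking a root of $s$ the series $\Delta(w)$ is a unit times a product of $\delta$ factors $t-\tau$ with $\tau\in sK[[s]]$. As $\ord_t\Delta(w)<\delta$, it has a root $\tau_1\ne0$. Define
\[
\theta_i=\partial_i-\frac{\partial_i\tau_1}{s\partial_s\tau_1}\,s\partial_s,\qquad P=\det(\theta_ix_j)\in K[[s,t]].
\]
The fraction lies in $K[[s]]$. Hence $\theta_i$ does not decrease the order of elements of $K[[s]]$, and reduces to $\partial_i$ modulo $s$. It annihilates $t$ and $\tau_1$, and its definition is unaffected by taking further roots of $s$. We have
\begin{equation}
\label{eq:orders}
\ord_tP(0,t)=a+\delta,\qquad\ord_tP\ge a+\ord_t\Delta(w).
\end{equation}
The inequality is Lemma~\ref{l:der}(2) applied to $\gamma$ and $F=K((s))((t))$, together with the assumption $a(v')\ge a$.

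\emph{Step 2: choice of a pole.} After taking another root of $s$, we can write
\[
G:=\frac{P}{t^a(t-\tau_1)\Delta(w)}=(\text{unit})\cdot\prod_{\tau'\in sK[[s]]}(t-\tau')^{n(\tau')},
\]
where almost all the integers $n(\tau')$ vanish. By \eqref{eq:orders}, their sum is $-1$, and $n(0)\ge0$. If the exponents in a congruence class modulo $s^r$ have negative sum, then so do those in one of its subclasses modulo $s^{r+1}$. Hence there is $\tau\in sK[[s]]$ such that
\begin{equation}
\label{eq:pole}
\sum_{\ord_s(\tau'-\tau)\ge r}n(\tau')\le-1\quad\text{for all real }r>0.
\end{equation}
In particular $n(\tau)<0$, so $\tau$ is a nonzero root of $\Delta(w)$.

For real $\rho>0$, let $\nu_\rho$ be the monomial valuation on $K[[s,t]]=K[[s,t-\tau]]$ with $\nu_\rho(s)=1$ and $\nu_\rho(t-\tau)=\rho$. Then
\[
\nu_\rho(t-\tau')=\min\{\rho,\ord_s(\tau'-\tau)\}.
\]
Integrating \eqref{eq:pole} over $0<r\le\rho$ gives $\nu_\rho(G)\le-\rho$, that is,
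\begin{equation}
\label{eq:upper}
\nu_\rho(P)\le\nu_\rho(\Delta(w))+a\,\nu_\rho(t)+\nu_\rho(t-\tau_1)-\rho.
\end{equation}

\emph{Step 3: a lower bound.} Consider the continuous function
\[
\phi(\rho)=2\nu_\rho(\Delta(w))-(m+1)\nu_\rho(t).
\]
We claim that $\phi(\rho)<1$ implies $\phi(\rho)\le0$.

Let $F$ be the completion of the fraction field of $K[[s,t]]$ with respect to $\nu_\rho$. If $\phi(\rho)<1$, then \eqref{eq:error} gives $\nu_\rho(f_i(w))>2\nu_\rho(\Delta(w))$ for all $i$. By Lemma~\ref{l:newton}, there is a point $p=(x,y^*)\in X(\cO_F)$ with the same $x$-component as $w$ and with $\nu_\rho(\Delta(p))=\nu_\rho(\Delta(w))$.

The derivations $\theta_i'=\theta_i+\theta_i(\tau)\partial_t$ annihilate $t-\tau$ and agree with $\theta_i$ on $K[[s]]$. So they extend to logarithmic derivations of $F$, and so does $\theta_0'=(t-\tau)\partial_t$. We have
\[
\theta_i=\theta_i'-g_i\theta_0',\qquad g_i=\frac{\theta_i(\tau)}{t-\tau}=\frac{\theta_i(\tau-\tau_1)}{t-\tau}.
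\]
Both $\nu_\rho(g_i)$ and $0$ are at least $\nu_\rho(t-\tau_1)-\rho$. Expand $P$ by multilinearity in the rows. The terms in which $\theta_0'$ occurs more than once vanish, and Lemma~\ref{l:der}(1) applied to the others gives
\[
\nu_\rho(P)\ge(1+\lambda)\nu_\rho(\Delta(w))+\nu_\rho(t-\tau_1)-\rho.
\]
Comparing with \eqref{eq:upper}, we obtain $\lambda\,\nu_\rho(\Delta(w))\le a\,\nu_\rho(t)$. Since $2a\le\lambda(m+1)$, this proves the claim.

To conclude, note that $\phi(\rho)\to0$ as $\rho\to0$. By the claim and continuity, $\phi(\rho)\le0$ for all $\rho$. However, $\nu_\rho(\Delta(w))\ge\rho$ and $\nu_\rho(t)\le\ord_s\tau<\infty$, so $\phi(\rho)\to\infty$ as $\rho\to\infty$. This is a contradiction.
\end{proof}

\section{The range of bijectivity}

\begin{theorem}
\label{t:range}
Let $X$ be a locally complete intersection variety with rational singularities, $\Sigma\subset X$ a nonempty closed set, and $\lambda=\min\{1,\lct(X,\Jac_X)\}$. If
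\[
\lambda(m+1)\ge2b(\Sigma),
\]
then $\Psi_m^\Sigma$ is single-valued and bijective. In particular, this holds for all $\Sigma$ once $m+1\ge2\dim(X)/\lambda$.
\end{theorem}

For $\Sigma=X$ the statement follows from the irreducibility of $X_m$ \cite{Mus01} and of $X_\infty$ (Kolchin's theorem). We therefore assume that $\Sigma\ne X$, and write $b=b(\Sigma)$. Corollary~\ref{c:lift}(2) and \eqref{eq:a} give $b\ge1$, hence $m\ge1$.

Let $D$ be an irreducible component of $X_m^\Sigma$. We say that a stable arc $\alpha$ is \emph{attached} to $D$ if $\alpha_m\in D$ and $a(\alpha)\le\codim D$. The hypotheses of the theorem are in force in the next two lemmas.

\begin{lemma}
\label{l:attached}
Let $\alpha$ be attached to $D$, and set $v=\ord_\alpha$, $e=e(\alpha)$ and $n=m-e$.
\begin{enumerate}
\item We have $2e\le m+1$, $\alpha=\alpha_v$ and $a(v)=\codim D$. If $2e=m+1$, then $a(v)=\lambda e$.
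\item $D$ is the closure of $\pi_{m,n}^{-1}(\alpha_n)$.
\item $D$ is the only irreducible component of $X_m^\Sigma$ containing $\alpha_m$.
\item $\alpha\in\Gamma^\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Working near $\alpha(0)$, we may assume that $X$ is as in \eqref{eq:ci}. We choose coordinates as in Lemma~\ref{l:coord}, with $\ord_\alpha(\Delta)=e$. Then
\begin{equation}
\label{eq:chain}
\lambda e\le a(v)\le a(\alpha)\le\codim D\le b\le\lambda(m+1)/2.
\end{equation}
So $2e\le m+1$, and if equality holds then it holds throughout \eqref{eq:chain}. In particular $e\le m$. For $0\le j\le e$, let $Z^j\subset X_m^\Sigma$ be the closed set where $\Delta$ has order at least $j$.

To an irreducible closed set $V\subset X_m$ containing $\alpha_m$, with generic point $\beta$, we associate a series $w$ as follows. For some field $K_0$ over which $\alpha$ is defined, there is a morphism $\Spec K_0[[s]]\to V$ that restricts to $\alpha_m$ on the closed point and maps the generic point to $\beta$. Write it as $\sum_{i\le m}w_i(s)t^i$. If $\alpha=\sum_i\alpha^{(i)}t^i$, set
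\begin{equation}
\label{eq:w}
w=\sum_{i\le m}w_i(s)t^i+\sum_{i>m}\big(\alpha^{(i)}+s\xi_i\big)t^i\in K[[s,t]]^{d+c},
\end{equation}
where the $\xi_i$ are vectors of new indeterminates, adjoined to $K_0$ to form $K$. Then $w(0,t)=\alpha$ and $f(w)\equiv0\bmod st^{m+1}$. Moreover, the coefficients of $t^i$ for $i>m$ are algebraically independent over the residue field of $\beta$.

\emph{Step 1. If $V$ is a component of $Z^j$ containing $\alpha_m$ on which $\Delta$ has generic order $j<e$, then $\codim V<a(\alpha)$.}

We have $2j\le m$, and $\beta$ is a maximal point of $U_m^j\cap X_m^\Sigma$. Thus $\beta$ is the generic point of $\sigma_m^{-1}(\zeta)$ for a maximal point $\zeta$ of $S_\Sigma^j$. By Lemma~\ref{l:model}(1), there is a $K((s))$-valued arc $\gamma$ in $U_\infty^j$ with the same image in $S^j$ and the same $x$-component as $w$. The coefficients of $x$ of order $>2j$ are algebraically independent over the residue field of $\zeta$, so $\gamma$ lies over the generic point of $\sigma_\infty^{-1}(\zeta)$.

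That point is stable and maximal in $U_\infty^j\cap X_\infty^\Sigma$. If $v'=\ord_\gamma$, then this set also contains $\alpha_{v'}$, so the point is $\alpha_{v'}$. By Lemma~\ref{l:model} and Proposition~\ref{p:wedge},
\[
\codim V=\kappa(\zeta)=a(v')<a(v)\le a(\alpha).
\]

Since $\codim D\ge a(\alpha)$, it follows in particular that
\begin{equation}
\label{eq:ordD}
\text{$\Delta$ has order $e$ at the generic point of $D$.}
\end{equation}

\emph{Step 2. The arc $\alpha$ is maximal in $U_\infty^e\cap X_\infty^\Sigma$, and \textup{(1)} holds.}

Let $\zeta=\sigma_\infty(\alpha)\in S_\Sigma^e$. There is a maximal point $\zeta'\spz\zeta$ of $S_\Sigma^e$ with $\kappa(\zeta')\ge\codim D$. Indeed, if $2e\le m$, then by \eqref{eq:ordD} we can take the image of the generic point of $D$. If $2e=m+1$, then any maximal point specializing to $\zeta$ will do, because $\kappa(\zeta')\ge\lambda e=\codim D$ by Lemma~\ref{l:model}(3), \eqref{eq:a} and Lemma~\ref{l:coord}. Now
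\[
\codim D\ge a(\alpha)\ge\kappa(\zeta)\ge\kappa(\zeta')\ge\codim D.
\]
Hence $\zeta=\zeta'$ and $\alpha$ is the generic point of $\sigma_\infty^{-1}(\zeta)$. So $\alpha$ is maximal. As in Step~1 this implies $\alpha=\alpha_v$, and (1) follows.

\emph{Step 3. The only component of $Z^e$ containing $\alpha_m$ is $D$, and \textup{(2)} holds.}

Let $V$ be such a component, and let $w$ be as in \eqref{eq:w}. Now $\Delta(w)$ is $t^e$ times a unit. Lemma~\ref{l:newton}, with $I=(st^{m+1-2e})$, gives $w^*\equiv w\bmod st^{n+1}$ such that $f(w^*)=0$. As $n+1\ge\max\{e,1\}$, the $K((s))$-valued arc $w^*$ lies in $U_\infty^e\cap X_\infty^\Sigma$. It specializes to $\alpha$, so by Step~2 it lies over $\alpha$. Therefore $\beta_n=\alpha_n$.

The fiber $\pi_{m,n}^{-1}(\alpha_n)$ is contained in $X_m^\Sigma$, and it is irreducible since $m\le2n+1$. Taking $V=D$, we see that $D$ is its closure. It then follows that every $V$ is contained in $D$, hence equal to it.

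\emph{Step 4. Proof of \textup{(3)} and \textup{(4)}.}

We show by descending induction on $j\le e$ that $D$ is the only component of $Z^j$ containing $\alpha_m$. Suppose that $j<e$ and $V\ne D$ is another one. By induction $V\not\subset Z^{j+1}$, so $\Delta$ has generic order $j$ on $V$, and $V\cap Z^{j+1}$ is the zero set of a nonzero function on $V$. Let $W$ be a component of this zero set containing $\alpha_m$. By induction $W\subset D$, and $W\ne D$ since $D\not\subset V$. Thus
\[
\codim V=\codim W-1\ge\codim D=a(\alpha),
\]
contradicting Step~1. The case $j=0$ is (3).

Finally, let $\gamma\in X_\infty^\Sigma$ specialize to $\alpha$. By (3) we have $\gamma_m\in D$, so $\ord_\gamma(\Delta)=e$ by \eqref{eq:ordD}. Step~2 then gives $\gamma=\alpha$, which is (4).
\end{proof}

\begin{lemma}
\label{l:unique}
At most one arc is attached to $D$.
\end{lemma}

\begin{proof}
Let $\alpha=\alpha_v$ and $\alpha'=\alpha_{v'}$ be attached to $D$. By Lemma~\ref{l:attached}(2), both stem from the image in $X$ of the generic point of $D$. So we can use the same coordinates for both, and \eqref{eq:ordD} shows that $e(\alpha)=e(\alpha')=:e$. With $n=m-e$, it follows that $\alpha_n=\alpha_n'$.

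If $n\ge e$, then $\psi_n^{-1}(\alpha_n)$ is an irreducible subset of $X_\infty^\Sigma$ by Lemma~\ref{l:fiber}(2). Since $\alpha,\alpha'\in\Gamma^\Sigma$, both arcs equal its generic point. It remains to treat the extremal case $n=e-1$, in which $a(v)=a(v')=\lambda e$.

\emph{Step 1: reduction to a double cover.} The coefficients of order $\ge e$ of the $x$-component of $\alpha$ are algebraically independent over the residue field of $\alpha_{e-1}$. To see this, let $\xi(t)$ be a vector of $d$ series with indeterminate coefficients, and set
\[
\eta=-J(\alpha)^{-1}\,\frac{\partial f}{\partial x}(\alpha)\,\xi,\qquad w=\alpha+st^e(\xi,\eta).
\]
The entries of $\eta$ are power series by Cramer's rule, as $\ord_\alpha(\Delta)=e(\alpha)$. We have $f(w)\equiv0\bmod st^{2e}$, and $\Delta(w)$ is $t^e$ times a unit. By Lemma~\ref{l:newton} we can change the $y$-component of $w$ by a multiple of $st^e$ so that $f(w)=0$. The resulting arc lies in $X_\infty^\Sigma$ and specializes to $\alpha$, hence lies over $\alpha$. It has the stated independence property by construction.

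The same holds for $\alpha'$. We can therefore realize the two arcs over a common algebraically closed field $K$ as
\[
\alpha=(x,y),\qquad\alpha'=(x,y+t^eu),
\]
and we may assume that $u\ne0$. Taylor's formula gives $J(\alpha)u+t^eQ(u)=0$. Here $Q$ has no terms of degree less than two, and it reduces modulo $t$ to the quadratic term $Q_2$ of the expansion of $f$ in $y$ at $p=\alpha(0)$. It follows that $u=\epsilon J^*(\alpha)Q(u)$ for a unit $\epsilon\in K[[t]]$. Comparing orders, we get $u_0:=u(0)\ne0$ and
\[
u_0=\epsilon(0)J^*(p)Q_2(u_0).
\]
Since $\Delta(p)=0$, this shows that $J(p)$ has corank one, that $u_0$ spans its kernel, and that $Q_2(u_0)$ is not in its image. In other words, the geometric fiber of $x\colon X\to\A^d$ has length two at $p$.

The projection is quasi-finite at $p$, and it is flat there since $X$ is Cohen--Macaulay. Hence there are a connected \'etale neighborhood $B\to\A^d$ of the geometric point $x(p)$ and an open neighborhood $\widetilde X\subset X\times_{\A^d}B$ of $p$ such that $g\colon\widetilde X\to B$ is finite and flat of degree two. The scheme $\widetilde X$ is normal and connected. The arcs $\alpha$ and $\alpha'$ lift to arcs on $\widetilde X$ with the same image in $B$. These define valuations $q\ord_E$ and $q'\ord_{E'}$, which extend $v$ and $v'$ and restrict to the same valuation on $B$. The latter is a multiple of $\ord_F$ for a prime divisor $F$ over $B$. It suffices to prove that $E=E'$, as then $q=q'$, $v=v'$, and $\alpha=\alpha'$.

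\emph{Step 2: only one divisor lies over $F$.} The pullback of $R$, which we still denote by $R$, is the ramification divisor of $g$. If $G\subset B$ is the branch divisor, then
\[
K_{\widetilde X}+\lambda R=g^*\Big(K_B+\frac{1+\lambda}2G\Big).
\]
The pair $(\widetilde X,\lambda R)$ is log canonical, and $E$ has log discrepancy zero over it. By \cite[Proposition~5.20]{KM98} and its proof, the same holds for $(B,\frac{1+\lambda}2G)$ and $F$. The center of $F$ lies in $G$. If $F$ is a component of $G$, then $E=E'$ and we are done.

Otherwise, we use that an exceptional divisor of log discrepancy zero over a log canonical pair on a smooth variety can be extracted \cite[Corollary~1.4.3]{BCHM10}. This gives a projective birational morphism $Y\to B$, with $Y$ $\Q$-factorial, whose only exceptional divisor is $F$. As $B$ is smooth, $F$ is the whole exceptional locus. So the strict transform $G_Y$ of $G$ meets $F$, and it does so in codimension two. Let $z$ be a generic point of $F\cap G_Y$.

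Let $\widetilde Y$ be the normalization of $Y$ in the function field of $\widetilde X$, and $R_Y\subset\widetilde Y$ the strict transform of $R$. The covering involution fixes $R_Y$ pointwise, so exactly one point $\tilde z$ lies over $z$. This point belongs to $E$, $E'$ and $R_Y$. If $E\ne E'$, then $(\widetilde Y,E+E'+\lambda R_Y)$ is the crepant pullback of $(\widetilde X,\lambda R)$, hence is log canonical. But if two components of coefficient one pass through a codimension two point of a log canonical pair, then no other component of the boundary does \cite[Theorem~2.31]{Kol13}. Therefore $E=E'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:range}]
By Corollary~\ref{c:lift}(3), an arc $\alpha\in\Gamma^\Sigma$ is attached to every component of $X_m^\Sigma$ containing $\alpha_m$. Hence $\Psi_m^\Sigma$ is single-valued by Lemma~\ref{l:attached}(3), and injective by Lemma~\ref{l:unique}. It is surjective by Corollary~\ref{c:lift}(2) and Lemma~\ref{l:attached}(4).
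\end{proof}

As in \cite{Mou14,dFW24}, the families of jets through $\Sigma$ are the vertices of a graph, in which a family of $(m+1)$-jets is joined to the families of $m$-jets containing its image.

\begin{corollary}
In the setting of Theorem~\ref{t:range}, the part of this graph in orders $m\ge2b(\Sigma)/\lambda-1$ is a disjoint union of infinite chains, one for each family of arcs through $\Sigma$.
\end{corollary}

\begin{proof}
A family of $m$-jets containing the image of $\Psi_{m+1}^\Sigma(C)$ contains the image of $C$, hence equals $\Psi_m^\Sigma(C)$.
\end{proof}

\begin{example}[Du Val singularities]
Let $X=\{x^2=g(y,z)\}$ be a Du Val singularity with Coxeter number $h$, and $\Sigma=\{0\}$. Then $b(\Sigma)=1$ and $\lct(g)=\frac12+\frac1h$. By the ramification formula for $X\to\A^2$, the pair $(X,\frac2h\{x=0\})$ is log canonical. Since $x\in\Jac_X$, we get $\lambda\ge2/h$. So $\Psi_m^0$ is a bijection for all $m\ge h-1$. For $A_n$, $D_n$, $E_6$, $E_7$, $E_8$, this means $m\ge n$, $2n-3$, $11$, $17$, $29$, respectively.
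\end{example}

\begin{example}[Sharpness of the bound]
\label{e:sharp}
Let $d\ge2$ and $r\ge\max\{3,2d-2\}$. Consider
\[
X=\{xy=g\}\subset\A^{d+1},\qquad g=z_1^r+\dots+z_{d-1}^r,
\]
and $\Sigma=\{0\}$, so that $b(\Sigma)=d-1$. The projection $(x,z)\colon X\to\A^d$ is birational, and $\omega_X$ is generated by $dx\wedge dz/x$. Since $\lct(g)=(d-1)/r$, the pair $(\A^d,\{x=0\}+\frac{d-1}r\{g=0\})$ is log canonical. Hence every prime divisor $E$ over $X$ satisfies
\[
a_E(X)=a_E(\A^d)-\ord_E(x)\ge\frac{d-1}r\ord_E(xy)\ge\frac{2(d-1)}r\ord_E(\Jac_X).
\]
Thus $X$ has rational singularities and $\lambda\ge2(d-1)/r$, and Theorem~\ref{t:range} applies to all $m\ge r-1$.

For $1\le m\le r-1$, the set $X_m^0$ is defined by $xy\equiv0\bmod t^{m+1}$. It has $m$ components, given by $\ord x\ge i$ and $\ord y\ge m+1-i$ for $1\le i\le m$. So there are $r-1$ families of arcs, in agreement with \cite{JK13}, and $\Psi_{r-2}^0$ is not a bijection.
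\end{example}

\section{Necessity of the hypotheses}

In this section $X$ is an arbitrary variety of dimension $d$. We first translate surjectivity into a numerical condition.

\begin{lemma}
\label{l:numerical}
Assume that $\Psi_m^\Sigma$ is surjective for infinitely many $m$. Then for every stable arc $\gamma\in X_\infty^\Sigma\setminus\Gamma^\Sigma$ there is $\alpha\in\Gamma^\Sigma$ such that $\alpha\spz\gamma$ and $a(\alpha)<a(\gamma)$.
\end{lemma}

\begin{proof}
Let $T=\Gamma^\Sigma\cup\{\gamma\}$ and $e=\max_{\alpha\in T}e(\alpha)$. Choose $m$ such that $\Psi_m^\Sigma$ is surjective and $n=m-e$ is large enough for the following to hold: $n\ge e$, specializations among the arcs in $T$ are detected by their $n$-jets, and $a(\alpha)=\codim\alpha_n-e(\alpha)$ for all $\alpha\in T$. By Lemma~\ref{l:fiber}(1), for $\alpha\in T$ the closure $D(\alpha)\subset X_m^\Sigma$ of $\pi_{m,n}^{-1}(\alpha_n)$ is irreducible, and $\codim D(\alpha)=a(\alpha)$.

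Let $D$ be a component of $X_m^\Sigma$ containing $D(\gamma)$, with generic point $\beta$. By surjectivity, $\alpha_m\in D$ for some $\alpha\in\Gamma^\Sigma$. We now argue as in the proof of \cite[Theorem~4]{dFW24}. Since $\ord_\beta(\Jac_X)\le e$, the jet $\beta_n$ lifts to a non-degenerate arc in $X_\infty^\Sigma$. So there is $\alpha'\in\Gamma^\Sigma$ with $\alpha_n'\spz\beta_n\spz\alpha_n$. This forces $\alpha'=\alpha$, hence $\beta_n=\alpha_n$ and $D=D(\alpha)$.

It follows that $\alpha_n\spz\gamma_n$, so $\alpha\spz\gamma$. As $\alpha_n\ne\gamma_n$, the inclusion $D(\gamma)\subset D(\alpha)$ is strict, and therefore $a(\alpha)<a(\gamma)$.
\end{proof}

\begin{proposition}
\label{p:MJ}
If $\Psi_m^{\Sing X}$ is surjective for infinitely many $m$, then $a(v)\ge1$ for every divisorial valuation $v$ on $X$.
\end{proposition}

\begin{proof}
Only valuations centered in $\Sing X$ need to be considered. By Lemma~\ref{l:numerical}, the function $a$ has a minimum on the stable arcs through $\Sing X$, and it attains it at only finitely many of them. We have $a(\alpha_{qv})=q\,a(v)$ for all $q\ge1$, so the existence of the minimum gives $a(v)\ge0$ for all $v$. By \eqref{eq:a}, the minimum is then nonnegative. If $a(v)=0$, it would be attained at all the arcs $\alpha_{qv}$, which are distinct.
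\end{proof}

The next statement detects the complete intersection property.

\begin{proposition}
\label{p:link}
Assume that $a(v)\ge1$ for every divisorial valuation $v$ on $X$, and that $X$ is not a locally complete intersection. Then there is a closed set $\Sigma\subset X$ such that $\Psi_m^\Sigma$ fails to be surjective for all $m\gg1$.
\end{proposition}

\begin{proof}
Let $p$ be a closed point at which $X$ is not a complete intersection. Let $r\ge1$ be the minimum of $a(v)$ over the divisorial valuations centered at $p$, and let $\alpha=\alpha_v$ for some $v$ attaining it.

Embed an affine neighborhood $X^\circ$ of $p$ as a closed subvariety of $\A^{d+c}$. Choose $c$ elements of its ideal such that some maximal minor of their Jacobian matrix has order $e(\alpha)$ along $\alpha$, and let $M\supset X^\circ$ be the scheme they define. Then $\ord_\alpha(\Jac_M)=e(\alpha)$, and $M$ is smooth of dimension $d$ at the generic point of $X^\circ$. If $X^\circ$ were the only component of $M$ through $p$, then near $p$ the scheme $M$ would be a generically reduced complete intersection, hence reduced and equal to $X^\circ$. So another irreducible component $X'$ of $M$ passes through $p$. Note that $\dim X'\ge d$.

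Let $H\subset\A^{d+c}$ be the intersection of $r-1$ general hyperplanes through $p$. We set
\[
\Sigma^\circ=X^\circ\cap X'\cap H,
\]
and let $\Sigma$ be its closure in $X$. By Lemma~\ref{l:numerical}, it is enough to prove the following two assertions.
\begin{enumerate}
\item Every stable arc $\gamma$ with $\gamma(0)\in\Sigma^\circ$ satisfies $a(\gamma)\ge r=a(\alpha)$.
\item $\alpha\notin\Gamma^\Sigma$.
\end{enumerate}

For (1), fix a resolution $g\colon Y\to X^\circ$, independent of $H$, that factors through the Nash blow-up and satisfies $\Jac_X\cdot\cO_Y=\cO_Y(-N)$. Let $\widehat K_{Y/X}$ be the relative Mather canonical divisor. By hypothesis $\widehat K_{Y/X}-N$ is effective, so every prime divisor $E$ over $X^\circ$ satisfies
\[
a(\ord_E)=a_E(Y)+\ord_E(\widehat K_{Y/X}-N)\ge a_E(Y).
\]
The right hand side is at least the codimension of the center of $E$ in $Y$. Now $g^{-1}(X^\circ\cap X')$ is a proper closed subset of $Y$, and the hyperplanes through $p$ have no base points on $Y\setminus g^{-1}(p)$. Hence $g^{-1}(\Sigma^\circ\setminus\{p\})$ has codimension at least $r$ in $Y$. Together with \eqref{eq:a}, this proves (1) when $\gamma(0)\ne p$. When $\gamma(0)=p$, it follows from \eqref{eq:a} and the definition of $r$.

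For (2), let $V$ be a component of $X'\cap H$ through $p$. As a subset of $M_0=M$, it contains $\alpha_0$ and has $\codim V\le r-1$. Lemma~\ref{l:lift}, applied to $M$, gives an arc $\gamma\in M_\infty$ with $\gamma\spz\alpha$, $\gamma(0)\in V$, and
\[
\codim\gamma_n-\ord_\gamma(\Jac_M)\le r-1\quad\text{for }n\gg1.
\]
The corresponding number for $\alpha$ is $r$, so $\gamma\ne\alpha$. The arc $\gamma$ lies on some irreducible component of $M$, and then so does its specialization $\alpha$. As $\alpha$ dominates $X^\circ$, that component is $X^\circ$. Thus $\gamma\in X_\infty^\Sigma$, which proves (2).
\end{proof}

\begin{theorem}
\label{t:char}
For a variety $X$, the following are equivalent:
\begin{enumerate}
\item $X$ is a locally complete intersection with rational singularities.
\item There is an $m_0$ such that $\Psi_m^\Sigma$ is a bijection for all $m\ge m_0$ and all closed sets $\Sigma\subset X$.
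\item For every closed set $\Sigma\subset X$, the function $\Psi_m^\Sigma$ is surjective for infinitely many $m$.
\end{enumerate}
If $X$ is a locally complete intersection or $\dim X\le2$, they are also equivalent to:
\begin{enumerate}
\item[(4)] $\Psi_m^{\Sing X}$ is surjective for infinitely many $m$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{t:range} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3)$\Rightarrow$(4) are clear. Assume (4). By Proposition~\ref{p:MJ}, we have $a(v)\ge1$ for all $v$. If (3) holds, then $X$ is a locally complete intersection by Proposition~\ref{p:link}. The same conclusion holds if $d\le2$, because the condition $a\ge1$ implies that all embedding dimensions of $X$ are at most $2d-1$ \cite[Proposition~3.3]{EI15}.

So in each case $X$ is a locally complete intersection, and every component of $X_m$ has dimension at least $(m+1)d$. By Corollary~\ref{c:lift}(2) and \eqref{eq:a}, every component of $X_m^{\Sing X}$ has smaller dimension. Hence all $X_m$ are irreducible, and $X$ has rational singularities by \cite[Theorem~0.1]{Mus01}.
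\end{proof}

\begin{example}[Determinantal varieties]
\label{e:det}
In general it does not suffice to test $\Sigma=X$ and $\Sigma=\Sing X$. Let $X\subset\A^6$ be the variety of $2\times3$ matrices of rank at most one, which is not a complete intersection at its only singular point $0$. All its jet schemes are irreducible (see \cite{Doc13}), and so is $X_m^0\cong X_{m-2}\times\A^6$ for $m\ge2$. Thus $\Psi_m^X$ and $\Psi_m^{\Sing X}$ are surjective.
\end{example}

\section{Families of jets of low order}

Let $p$ be a closed point of a normal locally complete intersection variety $X$ of dimension $d$. Following \cite{dFW24}, we say that $X$ has \emph{maximal embedding codimension} at $p$ if
\[
\mld_p(X)=d-\ecodim(\cO_{X,p}),
\]
where $\ecodim(\cO_{X,p})=\dim T_pX-d$. Isolated higher compound Du Val singularities are rational and have this property \cite[Proposition~33]{dFW24}.

\begin{theorem}
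\label{t:low}
Let $X$ be a locally complete intersection variety with rational singularities that has maximal embedding codimension at a closed point $p$. Then the multivalued function $\Psi_m^p$ is surjective for all $m\ge0$. The families of arcs through $p$ are the sets $C_X(\ord_E)$, where $E$ computes $\mld_p(X)$.
\end{theorem}

\begin{proof}
Since $X_1^p=T_pX$, the hypothesis says that $b:=b(\{p\})$ equals $\mld_p(X)$, which is positive. By \eqref{eq:a}, every stable arc $\alpha$ through $p$ has $a(\alpha)\ge b$, with equality if and only if $\alpha=\alpha_{\ord_E}$ for a divisor $E$ computing $\mld_p(X)$. Lemma~\ref{l:numerical}, which applies by Theorem~\ref{t:range}, shows that the arcs with $a(\alpha)=b$ belong to $\Gamma^{\{p\}}$. Conversely, every $\alpha\in\Gamma^{\{p\}}$ has $a(\alpha)\le b$ by Corollary~\ref{c:lift}. The same corollary shows that, for $m\ge1$, every component of $X_m^p$ contains $\alpha_m$ for a stable arc $\alpha$ with $a(\alpha)\le b$. The case $m=0$ is trivial.
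\end{proof}

We end by showing that, even for surjectivity alone, the restriction on $m$ cannot be dropped from Theorem~\ref{t:range}.

\begin{example}[A family that is not of arc type]
\label{e:low}
Let $X$ be a small neighborhood of the origin in the hypersurface
\[
x^2z^2+x^5+z^6+y_1^6+\dots+y_6^6=0
\]
of $\A^8$. The singularity is isolated, as the plane curve $x^2z^2+x^5+z^6=0$ is reduced. The section $x=z=0$ is the cone over a smooth sextic in $\mathbb P^5$, and its minimal log discrepancy at the vertex is $0$. By inversion of adjunction \cite{EM04}, \cite[Corollary~3]{dFW24}, we have $\mld_0(X,\{xz=0\})=0$. In other words,
\begin{equation}
\label{eq:example}
a(v)\ge v(x)+v(z)
\end{equation}
for all divisorial valuations $v$ centered at $0$. In particular, $X$ has rational singularities.

Let $x_1$ and $z_1$ denote the coefficients of $t$ in $x(t)$ and $z(t)$. The set $X_4^0$ is defined by $x_1z_1=0$, so $D=\{z_1=0\}$ is one of its two components. Where $x_1z_1=0$, the next equation reduces to $x_1^5=0$. Thus $X_5^0=\{x_1=0\}\cong\A^{39}$, which has codimension $42-39=3$.

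By Corollary~\ref{c:lift}(3), every $\alpha\in\Gamma^{\{0\}}$ has $a(\alpha)\le3$, and we just saw that $\ord_\alpha(x)\ge2$. Then \eqref{eq:a} and \eqref{eq:example} force $\ord_\alpha(z)=1$, so $\alpha_4\notin D$. Hence $D$ is not of arc type.
\end{example}

\begin{thebibliography}{BCHM10}

\bibitem[BCHM10]{BCHM10}
C.~Birkar, P.~Cascini, C.~D.~Hacon, and J.~M\textsuperscript{c}Kernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[dFD14]{dFD14}
T.~de Fernex and R.~Docampo, \emph{Jacobian discrepancies and rational singularities}, J. Eur. Math. Soc. \textbf{16} (2014), 165--199.

\bibitem[dFD16]{dFD16}
T.~de Fernex and R.~Docampo, \emph{Terminal valuations and the Nash problem}, Invent. Math. \textbf{203} (2016), 303--331.

\bibitem[dFEI08]{dFEI08}
T.~de Fernex, L.~Ein, and S.~Ishii, \emph{Divisorial valuations via arcs}, Publ. Res. Inst. Math. Sci. \textbf{44} (2008), 425--448.

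\bibitem[dFW24]{dFW24}
T.~de Fernex and S.-H.~Wang, \emph{Families of jets of arc type and higher (co)dimensional Du Val singularities}, C. R. Math. Acad. Sci. Paris \textbf{362} (2024), 119--139.

\bibitem[dFW25]{dFW25}
T.~de Fernex and S.-H.~Wang, \emph{Arcs on rational double points in arbitrary characteristic}, arXiv:2508.12423.

\bibitem[DL99]{DL99}
J.~Denef and F.~Loeser, \emph{Germs of arcs on singular algebraic varieties and motivic integration}, Invent. Math. \textbf{135} (1999), 201--232.

\bibitem[Doc13]{Doc13}
R.~Docampo, \emph{Arcs on determinantal varieties}, Trans. Amer. Math. Soc. \textbf{365} (2013), 2241--2269.

\bibitem[Dri02]{Dri02}
V.~Drinfeld, \emph{On the Grinberg--Kazhdan formal arc theorem}, arXiv:math/0203263.

\bibitem[EI15]{EI15}
L.~Ein and S.~Ishii, \emph{Singularities with respect to Mather--Jacobian discrepancies}, Commutative algebra and noncommutative algebraic geometry, Vol.~II, Math. Sci. Res. Inst. Publ., vol.~68, 2015; arXiv:1310.6882.

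\bibitem[EM04]{EM04}
L.~Ein and M.~Musta\c t\u a, \emph{Inversion of adjunction for local complete intersection varieties}, Amer. J. Math. \textbf{126} (2004), 1355--1365.

\bibitem[EM09]{EM09}
L.~Ein and M.~Musta\c t\u a, \emph{Jet schemes and singularities}, Algebraic geometry---Seattle 2005, Proc. Sympos. Pure Math., vol.~80, Part~2, 2009, 505--546.

\bibitem[FdBPP12]{FdBPP12}
J.~Fern\'andez de Bobadilla and M.~Pe Pereira, \emph{The Nash problem for surfaces}, Ann. of Math. (2) \textbf{176} (2012), 2003--2029.

\bibitem[FLZ26]{FLZ26}
S.~Fu, Z.~Li, and H.~Zuo, \emph{On two open problems by Johnson and Koll\'ar}, arXiv:2609.10481.

\bibitem[JK13]{JK13}
J.~M.~Johnson and J.~Koll\'ar, \emph{Arc spaces of $cA$-type singularities}, J. Singul. \textbf{7} (2013), 238--252.

\bibitem[Kol13]{Kol13}
J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Mathematics, vol.~200, 2013.

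\bibitem[KM98]{KM98}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Mathematics, vol.~134, 1998.

\bibitem[LJ80]{LJ80}
M.~Lejeune-Jalabert, \emph{Arcs analytiques et r\'esolution minimale des singularit\'es des surfaces quasi-homog\`enes}, Lecture Notes in Math., vol.~777, 1980, 303--336.

\bibitem[Mou14]{Mou14}
H.~Mourtada, \emph{Jet schemes of rational double point singularities}, Valuation theory in interaction, EMS Ser. Congr. Rep., 2014, 373--388.

\bibitem[Mus01]{Mus01}
M.~Musta\c t\u a, \emph{Jet schemes of locally complete intersection canonical singularities}, Invent. Math. \textbf{145} (2001), 397--424.

\bibitem[Nas95]{Nas95}
J.~F.~Nash, Jr., \emph{Arc structure of singularities}, Duke Math. J. \textbf{81} (1995), 31--38.

\end{thebibliography}

\end{document}
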